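# A short proof of derivative blow-up for the regularized Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Pego and Pu proved that the regularized Saint-Venant equations have smooth solutions of arbitrarily small energy for which the slope of one Riemann invariant tends to $-\infty$ in finite time while the other slope stays bounded. We give a short, self-contained proof. Correcting each slope by a multiple of the gradient energy lying to its left turns the coupled Riccati system into scalar differential inequalities with constant coefficients. The theorem follows by integrating them. The proof also gives blow-up for data that are arbitrarily small in every Sobolev norm, and it determines the lifespan up to a constant factor.

## 1. Introduction

The regularized Saint-Venant equations of Clamond and Dutykh [2] are

$$
\begin{gathered}
h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac12gh^2+\varepsilon S\big)_x=0,\\
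S=h^3(-u_{tx}-uu_{xx}+u_x^2)-gh^2\big(hh_{xx}+\tfrac12h_x^2\big).
\end{gathered}\tag{1}
$$

Here $x\in\mathbb R$, $h>0$ is the depth and $u$ is the velocity. The energy relative to the rest state $(h_\star,0)$ is

$$
E=\frac12\int_{\mathbb R}\Big(hu^2+g(h-h_\star)^2+\varepsilon\big(h^3u_x^2+gh^2h_x^2\big)\Big)dx,
$$

and the slopes of the classical Riemann invariants are $P_\pm=(u\pm2\sqrt{gh})_x$. We prove the main theorem of Liu, Pego and Pu [9, Theorem 5.2].

**Theorem 1.** *Fix $g,h_\star,\varepsilon>0$. There are data with $(h_0-h_\star,u_0)\in C_c^\infty(\mathbb R)$ and arbitrarily small energy whose solution is smooth on $\mathbb R\times[0,T)$, for some $T\in(0,\infty)$, and satisfies*

$$
\sup_{\mathbb R\times[0,T)}P_+<\infty,\qquad
\sup_{\mathbb R\times[0,T)}|P_-|<\infty,\qquad
\lim_{t\uparrow T}\,\inf_xP_+(x,t)=-\infty.\tag{2}
$$

In [9] the data and energy are written as $(h_0-h_\star,u_0)/\alpha$ and $E/\alpha^2$, with $\alpha>0$ fixed. This does not affect the statement.

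### Previous proofs

The difficulty is that the Riccati equation for $P_-$ contains the source $P_+^2$, which blows up.

- **Liu, Pego and Pu [9]** bound the integral of $P_+^2$ along each "$-$" characteristic. They pull it back along the "$+$" characteristics and balance $P_+^2$ against the Jacobian of the flow, inside a bootstrap on $P_-$. They bound the nonlocal term by a maximum principle and the Landau–Kolmogorov inequality, after extending an inverse elliptic operator to functions with limits at $\pm\infty$.
- **Guelmame [5]** has the simplest earlier argument that I know. It is written for a modified Serre–Green–Naghdi system, with the remark that it also applies to (1). As Glassey, Hunter and Zheng [3] did for the variational wave equation, he uses the energy balance on a triangle bounded by two intersecting characteristics. This bounds the same integrals by $At+B$. He uses the operator estimates of [9], and refers to earlier work for the local theory.
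- **Kim, Kwon and Shim [7]** obtain much finer information, a self-similar $C^{3/5}$ cusp, for suitably prepared steep data. Their proof is a long bootstrap in modulated variables.

### What is new

1. **The equations are decoupled pointwise.** In normalized units, let $\Phi(x,t)$ be the gradient energy in $(-\infty,x)$. Each of the unknowns $z=hP_\pm\mp5\Phi$ satisfies $z'\le\delta^2-z^2/8$ along its own characteristics, with $\delta=16\sqrt E$. We never estimate one slope along the other family of characteristics. No characteristic triangle, flow Jacobian or bootstrap is needed.
2. **The nonlocal term is bounded by one integration by parts.** We use the elliptic equation for $S$ itself. This replaces the operator estimates used in [9] and [5], and it also shortens the continuation criterion.
3. **The result is stronger.** All error terms are $O(E)$, so the initial slope need only be large compared with $\sqrt E$ (Theorem 2). Blow-up therefore occurs for data tending to zero in $C_c^\infty$, whereas the data in [9] and [7] have large slope.

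The mechanism behind the first point is the energy flux across characteristics, as in [3, 5]. The simplification comes from building that flux into the unknown, in the spirit of Glimm's interaction potential [4]. Cumulative energy is familiar as a coordinate for conservative solutions; see, for example, [1]. The weight $h$ is an integrating factor of Lax's type [8], used for a related system in [6].

Sections 2–4 prove the theorem. Section 5 proves the routine local theory, so no result about (1) is quoted.

## 2. Setting and a quantitative statement

Measure $h,u,x,t$ in the units $h_\star$, $\sqrt{gh_\star}$, $\sqrt\varepsilon\,h_\star$, $\sqrt{\varepsilon h_\star/g}$, respectively. This multiplies $E$ and $P_\pm$ by positive constants and reduces us to

$$g=h_\star=\varepsilon=1.$$

Put

$$
r_\pm=u\pm2(\sqrt h-1),\qquad
\lambda_\pm=u\pm\sqrt h=\pm1+\tfrac14(3r_\pm+r_\mp),\qquad
D_\pm=\partial_t+\lambda_\pm\partial_x.
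$$

Then $P_\pm=\partial_xr_\pm$ and

$$D_\pm r_\pm=(u_t+uu_x+h_x)\pm h^{-1/2}\big(h_t+(hu)_x\big).$$

With $f=-(u_t+uu_x+h_x)$, the three equations in (1) are therefore equivalent to

$$
D_\pm r_\pm=-f,\qquad S_x=hf,\qquad f_x=\frac S{h^3}-\psi,\tag{3}
$$

where

$$\psi=2u_x^2-\frac{h_x^2}{2h}=\tfrac18(3P_++P_-)(P_++3P_-).$$

In particular, $S$ is determined at each time by

$$
L_hS:=\frac S{h^3}-\Big(\frac{S_x}h\Big)_x=\psi.\tag{4}
$$

Eliminating $S$ instead gives $hf-(h^3f_x)_x=(h^3\psi)_x$, the formulation in [9].

Let $H^\infty=\bigcap_kH^k(\mathbb R)$. A *smooth solution* is one with $h>0$ and $(h-1,u)\in C^\infty([0,T);H^\infty)$. For such a solution, each point lies on exactly one characteristic $\dot x=\lambda_\pm$ of each family, defined on all of $[0,T)$.

**Proposition (local theory).** *Data with $(h_0-1,u_0)\in H^\infty$ and $h_0>0$ have a unique maximal smooth solution. If its lifespan $T$ is finite, then $h$, $1/h$, $P_+$ and $P_-$ are not all bounded on $\mathbb R\times[0,T)$.*

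We work with the weighted slopes

$$p_\pm=hP_\pm=hu_x\pm\sqrt h\,h_x.$$

**Theorem 2.** *Take data as in the Proposition, with $m:=-\inf_xp_+(x,0)>0$. Suppose that*

$$
E\le\frac16,\qquad \sqrt E\le\frac m{512},\qquad \inf_xp_-(x,0)\ge-\frac m{32}.\tag{5}
$$

*Then $\pi/(4m)\le T\le16/m$, and (2) holds.*

## 3. Two lemmas

Define the gradient energy density $e$ and two primitives:

$$
e=\tfrac12(h^3u_x^2+h^2h_x^2)=\tfrac h4(p_+^2+p_-^2),\qquad
\Phi=\int_{-\infty}^xe\,dy,\qquad J=\int_{-\infty}^xu_xS\,dy.
$$

**Lemma 1.** *For a smooth solution, $E$ is constant, $0\le\Phi\le E$, and*

$$
D_\pm p_\pm=\frac3{8h}(p_\mp^2-p_\pm^2)-\frac S{h^2},\tag{6}
$$

$$
D_\pm\Phi=\pm\tfrac12h^{3/2}p_\mp^2-J.\tag{7}
$$

*Proof.* Differentiating the first equation of (3) and using the third gives

$$
D_\pm P_\pm=-\tfrac14(3P_\pm+P_\mp)P_\pm+\psi-\frac S{h^3}
=\tfrac38(P_\mp^2-P_\pm^2)+P_+P_--\frac S{h^3}.
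$$

The mass equation gives $D_\pm h=-hP_\mp$, and (6) follows.

The mass equation also gives $h_t+(\lambda_\pm h)_x=\pm(h^{3/2})_x=\frac34(p_\pm-p_\mp)$. Together with (6), this yields

$$
(hp_\pm^2)_t+(\lambda_\pm hp_\pm^2)_x=\tfrac34p_+p_-(p_\mp-p_\pm)-\frac{2p_\pm S}h.
$$

When we add these two identities, the cubic terms cancel:

$$
e_t+j_x=-u_xS,\qquad j=\tfrac h4(\lambda_+p_+^2+\lambda_-p_-^2).\tag{8}
$$

Hence $D_\pm\Phi=\lambda_\pm e-j-J$. This is (7), because $\lambda_+-\lambda_-=2\sqrt h$.

Finally, the mass and momentum equations give

$$
\tfrac12\big(hu^2+(h-1)^2\big)_t+\big(\tfrac12hu^3+h(h-1)u\big)_x=-uS_x.
$$

Adding (8) and integrating shows that $E$ is constant. Clearly $0\le\Phi\le\int e\le E$. ∎

**Lemma 2.** *If $E\le\frac16$, then $\frac12\le h\le\frac32$, $|S|\le36E$ and $|J|\le20E$.*

*Proof.* For the depth we argue as in [9, §2]. Let $V(h)=\int_1^hs(s-1)\,ds$. At every point $x$,

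$$
2V(h(x))\le\int|V(h)_x|\le\frac12\int\big((h-1)^2+h^2h_x^2\big)\le\frac16.
$$

The function $V$ decreases on $(0,1]$ and increases on $[1,\infty)$, with $V(\frac12)=\frac1{12}<V(\frac32)$. So $\frac12\le h\le\frac32$.

It follows that $|\psi|\le4e/h^3\le32e$. Multiply (4) by $S$ and integrate:

$$
A:=\int\Big(\frac{S^2}{h^3}+\frac{S_x^2}h\Big)=\int\psi S\le32E\|S\|_\infty.
$$

On the other hand,

$$\|S\|_\infty^2\le\int|SS_x|\le\tfrac12\|h\|_\infty^2A\le\tfrac98A.$$

Thus $\|S\|_\infty\le36E$ and $A\le1152E^2$. By Cauchy–Schwarz, $J^2\le A\int h^3u_x^2\le2EA\le384E^2$. ∎

## 4. Blow-up

### Decoupling

Assume $E\le\frac16$ and set

$$z_\pm=p_\pm\mp5\Phi.$$

By (6) and (7),

$$
D_\pm z_\pm=-\frac3{8h}\,p_\pm^2-\Big(\frac52h^{3/2}-\frac3{8h}\Big)p_\mp^2-\frac S{h^2}\pm5J.
$$

The bracket is positive because $h\ge\frac12$, so **the coupling term can be dropped**. Lemma 2 and the inequality $z_\pm^2\le2p_\pm^2+50E^2$ give

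$$D_\pm z_\pm\le244E-\tfrac14p_\pm^2\le246E-\tfrac18z_\pm^2.$$

In (6) the coupling term has the opposite sign, and dropping it gives

$$D_\pm p_\pm\ge-\tfrac34p_\pm^2-144E.$$

Consequently, for every positive $\delta\ge16\sqrt E$,

$$
\boxed{\;D_\pm z_\pm\le\delta^2-\tfrac18z_\pm^2,\qquad D_\pm\arctan(p_\pm/\delta)\ge-\delta.\;}\tag{9}
$$

### Proof of Theorem 2

Take $\delta=m/32$, which is allowed by (5).

*The lifespan is finite.* Follow $z=z_+$ along the "$+$" characteristic starting at a minimum point of $p_+(\cdot,0)$. Initially $z\le-m=-32\delta$. By (9), $z'\le-z^2/16$ whenever $z\le-4\delta$. So $z$ decreases, and

$$0>\frac1{z(t)}\ge-\frac1m+\frac t{16}\qquad(0\le t<T).$$

Hence $T\le16/m=1/(2\delta)$.

*Both slopes are bounded above.* By (9), $z_\pm\le\sup_xz_\pm(x,0)+\delta^2T$. Also $p_\pm\le z_\pm+5E$.

*The slope $p_-$ is bounded below.* Put

$$\theta_\pm(t)=\arctan\big(\inf_xp_\pm(x,t)/\delta\big).$$

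Integrating the second inequality of (9) along characteristics shows that $\theta_\pm(t)+\delta t$ is nondecreasing. By (5), $\theta_-(0)\ge-\pi/4$. Therefore

$$\theta_-(t)\ge-\frac\pi4-\frac12>-\frac\pi2\qquad(0\le t<T).$$

*The infimum of $p_+$ tends to $-\infty$.* By the same monotonicity, $\theta_+(t)$ has a limit as $t\uparrow T$. If the limit exceeded $-\pi/2$, then $h$, $1/h$, $p_+$ and $p_-$ would all be bounded, contradicting the Proposition. So $\inf_xp_+\to-\infty$. Since $\frac12\le h\le\frac32$, this proves (2).

For the lower bound on $T$, use $\delta=m$ instead. Then $\theta_+$ goes from $-\pi/4$ to $-\pi/2$, so $mT\ge\pi/4$. ∎

### Proof of Theorem 1

Fix any nonzero $\varphi\in C_c^\infty(\mathbb R)$, and let $\mu=\max(-\varphi')>0$. For $a,\ell>0$ take

$$
h_0-1=u_0=a\,\varphi(x/\ell),\qquad \ell\le\kappa,\quad a^2\le\kappa\ell,\tag{10}
$$

where $\kappa\le1$ is a small constant depending only on $\varphi$. Since $a\le\kappa$, we may assume $\frac12\le h_0\le\frac32$. We have

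$$p_\pm(x,0)=\frac a\ell\,\varphi'(x/\ell)\,\big(h_0\pm\sqrt{h_0}\big).$$

So, with constants $C$ depending only on $\varphi$,

$$
\frac{\mu a}\ell\le m\le\frac{3\mu a}\ell,\qquad
\|p_-(\cdot,0)\|_\infty+E\le\frac{Ca^2}\ell.
$$

Thus $E\le C\kappa$, $\sqrt E\le C\sqrt\kappa\,m$ and $\|p_-(\cdot,0)\|_\infty\le C\kappa m$. For small $\kappa$, (5) holds and Theorem 2 applies. Letting $a\to0$ with $\ell$ fixed makes the energy arbitrarily small. ∎

**Remark 1 (small data and short times).** The solutions with data (10) have

$$\frac{\pi\ell}{12\mu a}\le T\le\frac{16\ell}{\mu a}.$$

For fixed $\ell$ and $a\to0$, the data tend to zero in $C_c^\infty$. This also shows that the existence time of order $1/\text{amplitude}$ in [9, Theorem 3.1] is optimal. For $a=\ell^{3/4}\to0$, both the energy and the lifespan tend to zero.

**Remark 2 (the data of [9]).** Theorem 2 covers the whole class of data identified in [9, §5.2]. In our units, the conditions there imply $E\le\frac16$, $|P_-(\cdot,0)|\le K/4$ and $\inf P_+(\cdot,0)<-384K$, where $K=48\sqrt2$ is their constant $C_3$. Then $m\ge192K$ and $p_-(\cdot,0)\ge-3K/8$, so (5) holds.

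## 5. Proof of the local theory

We run the standard iteration for hyperbolic systems [10, Chapter 2] on (3). The unknown is $r=(r_+,r_-)$, with

$$u=\tfrac12(r_++r_-),\qquad h=c^2,\qquad c=1+\tfrac14(r_+-r_-)>0.$$

We use the classical Moser inequalities [10, Proposition 2.1]. For integers $k\ge1$,

$$
\begin{aligned}
\|vw\|_{H^k}&\le C\big(\|v\|_\infty\|w\|_{H^k}+\|w\|_\infty\|v\|_{H^k}\big),\\
\|\partial_x^k(vw)-v\,\partial_x^kw\|_{L^2}&\le C\big(\|v_x\|_\infty\|w\|_{H^{k-1}}+\|w\|_\infty\|v\|_{H^k}\big),\\
\|G(v)-G(0)\|_{H^k}&\le C\|v\|_{H^k}.
\end{aligned}
$$

In the last inequality, $G$ is smooth near a compact convex set containing the range of $v$, and $C$ also depends on $G$ and that set.

Below, $C_k$ depends only on $k$ and an upper bound for

$$N(r)=\|r\|_{H^1}+\|r_x\|_\infty+\|1/c\|_\infty.$$

**The source term.** By Lax–Milgram, $L_h:H^1\to H^{-1}$ is invertible. So (4) defines $S$ and $f(r)=S_x/h$, and

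$$\|S\|_{H^1}\le C_1\|\psi\|_{L^2}\le C_1\|r\|_{H^1}.$$

The pair $U=(S,f)$ solves $U_x=(hf,\;h^{-3}S-\psi)$. Hence $\|U\|_{H^1}\le C_1\|r\|_{H^1}$, and in particular $\|U\|_\infty\le C_1$. The same equation and the Moser inequalities give

$$\|U\|_{H^{k+1}}\le C_k\big(\|U\|_{H^k}+\|r\|_{H^{k+1}}\big).$$

By induction,

$$
\|f(r)\|_{H^k}\le C_k\|r\|_{H^k}\qquad(k\ge1).\tag{11}
$$

For $r\in H^k$ with $k\ge2$, this induction with a general right side in (4) shows that $L_h:H^{k+1}\to H^{k-1}$ is invertible. Both $L_h$ and $\psi$ depend smoothly on $r$. So $f$ is a smooth map from $\{r\in H^k:c>0\}$ to $H^k$.

For two states $r$ and $\tilde r$, we have

$$L_h(S-\tilde S)=\psi-\tilde\psi+(L_{\tilde h}-L_h)\tilde S.$$

The right side has $H^{-1}$ norm at most $C\|r-\tilde r\|_{L^2}$, where $C$ depends on the $H^2$ norms of $r,\tilde r$ and on lower bounds for $c,\tilde c$. For the last term, this holds because $\tilde S$ and $\tilde S_x$ are bounded. The difference $\psi-\tilde\psi$ is a linear combination of products $(r_i-\tilde r_i)_x(r_j+\tilde r_j)_x$, and multiplication by an $H^1$ function is bounded on $H^{-1}$. Therefore

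$$
\|f(r)-f(\tilde r)\|_{L^2}\le C\|r-\tilde r\|_{L^2}.\tag{12}
$$

**Iteration.** Let $r_0$ be the initial datum. Given $r\in C([0,\tau];H^\infty)$ with $c>0$, solve the two scalar linear transport equations

$$\partial_tv_\pm+\lambda_\pm(r)\,\partial_xv_\pm=-f(r),\qquad v(0)=r_0,$$

by characteristics. Differentiate up to $k$ times, pair with the corresponding derivative of $v$, and use the commutator inequality and (11). This gives

$$
\frac d{dt}\|v\|_{H^k}\le C_k\Big(\|v\|_{H^k}+(1+\|v_x\|_\infty)\|r\|_{H^k}\Big).\tag{13}
$$

Fix $R\ge\|r_0\|_{H^2}+1$ and $0<b\le\frac12\inf c_0$. Suppose that $r$ satisfies $\|r\|_{H^2}\le R$ and $c\ge b$ on $[0,\tau]$. If $\tau=\tau(R,b)$ is small, then $v$ satisfies the same two bounds. The first follows from (13) with $k=2$ and $\|v_x\|_\infty\le\|v\|_{H^2}$. The second follows from $\|v_t\|_\infty\le C(R,b)$.

Iterate the map $r\mapsto v$, starting from $r^0(t)\equiv r_0$. By (13) and induction on $n$,

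$$\|r^n(t)\|_{H^k}\le e^{M_kt}\|r_0\|_{H^k},\qquad M_k=M_k(R,b).$$

The difference $w^n=r^{n+1}-r^n$ vanishes at $t=0$ and satisfies

$$
\big(\partial_t+\lambda_\pm(r^n)\partial_x\big)w^n_\pm
=-\big(\lambda_\pm(r^n)-\lambda_\pm(r^{n-1})\big)\partial_xr^n_\pm-\big(f(r^n)-f(r^{n-1})\big).
$$

By (12),

$$\frac d{dt}\|w^n\|_{L^2}\le C(R,b)\big(\|w^n\|_{L^2}+\|w^{n-1}\|_{L^2}\big).$$

After decreasing $\tau(R,b)$, the iterates converge in $C([0,\tau];L^2)$. By interpolation they converge in every $C([0,\tau];H^k)$. The limit solves (3), and it is smooth in time because the map $f$ is smooth. The same $L^2$ estimate gives uniqueness, and hence a unique maximal solution.

**Continuation.** Suppose that $T<\infty$ and that $h$, $1/h$ and $P_\pm$ are bounded. Conservation of energy (Lemma 1) bounds $\|r\|_{H^1}$, so $N(r)$ is bounded. Then (13), with $v=r$ and $k=2$, bounds $\|r\|_{H^2}$ on $[0,T)$ by Gronwall's inequality. The solution can thus be restarted at any $t<T$ for a time $\tau$ independent of $t$. This contradicts maximality. ∎
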